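# A short proof of the Schur–Horn theorem for operators with finite spectrum in a II₁ factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhat and Ravichandran proved an exact Schur–Horn theorem for operators with finite spectrum in a II₁ factor. We give a one-page proof that uses only textbook facts about projections. It consists of one separation argument in $\mathbb R^{2n}$ and one maximal family of orthogonal projections. A small addition extends it to a diagonalizable target and an arbitrary self-adjoint majorizing operator, and yields the approximate Schur–Horn theorem.

## 1. Introduction

Throughout, $\mathcal M$ is a II₁ factor with tracial state $\tau$, $\mathcal A\subset\mathcal M$ is a masa, and $E:\mathcal M\to\mathcal A$ is the normal, trace-preserving conditional expectation. No separability is assumed.

For self-adjoint $A,S\in\mathcal M$, write $A\prec S$ if
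$$\tau(\varphi(A))\le\tau(\varphi(S))\qquad\text{for every convex }\varphi:\mathbb R\to\mathbb R .$$
In [BR] the test functions are the continuous convex functions on a compact interval containing both spectra. This gives the same relation, since each such function is a uniform limit of maxima of finitely many affine functions.

**Theorem 1** (Bhat–Ravichandran [BR]). *Let $A\in\mathcal A$ and $S\in\mathcal M$ be self-adjoint operators with finite spectrum such that $A\prec S$. Then there is a unitary $U\in\mathcal M$ with $E(USU^*)=A$.*

The theorem is stated in [BR] for positive operators. Positivity plays no role here.

### Previous results and proofs

The problem comes from Kadison [K] and Arveson–Kadison [AK]. Argerami and Massey [AM] proved an approximate version, and Dykema, Fang, Hadwin and Smith [DFHS] obtained exact results for particular masas. I know of three proofs of Theorem 1.

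1. Bhat and Ravichandran [BR] first lift scalars to projections. A chain of $2\times2$ rotations corrects a third of the diagonal. They iterate this step and prove that the resulting projections converge. The theorem then follows by induction on the number of steps of the spectral scales, with majorization verified again at each stage.

2. Ravichandran [R] proves the Arveson–Kadison conjecture: for arbitrary $A\prec S$ with $A\in\mathcal A$, some $T$ in the norm-closed unitary orbit of $S$ has $E(T)=A$. He also shows that no closure is needed when $A$ has finite spectrum [R, Corollary 5.9]. The method is a transfinite iteration of local solutions, each of which must preserve majorization on the remaining corner.

3. Massey and Ravichandran [MR] prove Theorem 1 for commuting tuples. They treat scalar diagonals by a double induction. They reduce to that case through the equivalence of majorization with Choquet's ordering of measures.

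The recent work of Bisch and Cáceres [BC] proves an analogue of the projection case for subfactors, and refers to [R] for masas.

### What is new

The contribution is the proof in Section 2. It has no induction on the spectrum, no sequence of unitaries and no convergence estimate. Majorization is used in a single inequality, directly from the definition, and never has to be re-established.

We keep $S$ fixed and look for a partition of unity on which $S$ has scalar diagonal blocks. The only condition to maintain during the construction is that one trace vanishes, and this is automatic. The unitary is chosen once, at the end.

The proof has two lemmas. Both are proved in full, and both have antecedents.

* Lemma 1 is the reduction to scalar diagonals that is also used in [MR]. We prove it directly, using the separation idea from the comparison of experiments (Blackwell [B], Strassen [St]).
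* Lemma 2 is a II₁ version of the fact that a matrix of trace zero has zero diagonal in some orthonormal basis [F]. The statement and the use of a maximal family are due to Cao, Fang and Yao [CFY, Theorem 2.4], who applied it to sums of projections; see [WFY] for a stronger form. Their proof of the key step uses two auxiliary lemmas and unbounded affiliated operators. We replace it by one identity between bounded operators.

To my knowledge, it has not been observed that Lemma 2 can replace the iterative constructions in the proofs of Theorem 1.

### Standard facts

A *partition* of a projection $e$ is a finite or countable family of mutually orthogonal projections, possibly zero, with sum $e$. Besides the spectral theorem, the faithfulness and normality of $\tau$, and the bimodule property of $E$, we use two facts about projections (see [KR]).

**(a) Cutting.** Let $\mathcal N$ be $\mathcal M$ or a masa of $\mathcal M$. Then $\mathcal N$ has no minimal projections. Hence, if $e\in\mathcal N$ is a projection and the numbers $t_k\ge0$ have sum $\tau(e)$, then $e$ has a partition $(p_k)$ in $\mathcal N$ with $\tau(p_k)=t_k$.

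**(b) Comparison.** Projections of equal trace are equivalent in $\mathcal M$. Hence, for nonzero projections $p,p'$, the space $p\mathcal Mp'$ contains a nonzero partial isometry. Also, if $(q_k)$ and $(p_k)$ are partitions of $1$ with $\tau(q_k)=\tau(p_k)$, then a sum of partial isometries gives a unitary $U\in\mathcal M$ with $Uq_kU^*=p_k$ for all $k$.

## 2. Proof of Theorem 1

Write the spectral decompositions as $A=\sum_{i=1}^n a_ie_i$ and $S=\sum_{j=1}^m s_jg_j$. Note that $e_i\in\mathcal A$.

**Lemma 1.** *There is a partition $(f_i)$ of $1$ in $\mathcal M$ with $\tau(f_i)=\tau(e_i)$ and $\tau(Sf_i)=a_i\tau(e_i)$ for every $i$.*

*Proof.* Cut each $g_j$ into $n$ projections $g_{1j},\dots,g_{nj}$, and put $f_i=\sum_j g_{ij}$. By (a), the traces $t_{ij}=\tau(g_{ij})$ can be any nonnegative numbers with $\sum_i t_{ij}=\tau(g_j)$. So the vectors
$$\big(\tau(f_i),\,\tau(Sf_i)\big)_{i=1}^n=\Big(\sum_j t_{ij},\ \sum_j s_jt_{ij}\Big)_{i=1}^n$$
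obtained in this way form a compact convex set $K\subset\mathbb R^{2n}$. We must show that $K$ contains $b=(\tau(e_i),\,a_i\tau(e_i))_{i=1}^n$.

Let $L\big((x_i,y_i)_i\big)=\sum_i(\alpha_ix_i+\beta_iy_i)$ be any linear functional on $\mathbb R^{2n}$. The function $\varphi(t)=\max_i(\alpha_i+\beta_it)$ is convex. For each $j$, put the whole of $g_j$ into one $f_i$ for which $\alpha_i+\beta_is_j=\varphi(s_j)$. The resulting point $c\in K$ satisfies
$$L(b)=\sum_i(\alpha_i+\beta_ia_i)\,\tau(e_i)\ \le\ \tau(\varphi(A))\ \le\ \tau(\varphi(S))=L(c).\tag{1}$$
Thus no hyperplane strictly separates $b$ from $K$, and so $b\in K$. ∎

**Lemma 2.** *Let $x\in\mathcal M$ be self-adjoint and let $f\in\mathcal M$ be a projection with $\tau(xf)=0$. Then $f$ has a partition $(q_k)$ in $\mathcal M$ with $q_kxq_k=0$ for every $k$.*

*Proof.* Take a maximal family $(q_k)$ of mutually orthogonal nonzero projections under $f$ with $q_kxq_k=0$. It is countable because $\tau$ is finite and faithful. Suppose that $r=f-\sum_kq_k$ is nonzero. Then $y=rxr$ is nonzero by maximality, while
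$$\tau(y)=\tau(xf)-\sum_k\tau(q_kxq_k)=0 .$$
So $y$ is neither positive nor negative. Hence, for some $\varepsilon>0$, the spectral projections $p_+=1_{[\varepsilon,\infty)}(y)$ and $p_-=1_{(-\infty,-\varepsilon]}(y)$ are both nonzero. They lie under $r$.

Let $h=\psi(y)$, where $\psi(t)=|t|^{-1/2}$ for $|t|\ge\varepsilon$ and $\psi(t)=0$ otherwise. Then $h\in r\mathcal Mr$, and $hxh=hyh=p_+-p_-$. By (b), choose a nonzero partial isometry $v\in p_-\mathcal Mp_+$, and put
$$w=v^*v+v,\qquad z=hw .$$
Since $p_+w=v^*v$ and $p_-w=v$, we have
$$z^*xz=w^*(p_+-p_-)w=v^*v-v^*v=0 .$$
Also $z=rz$, and $z\neq0$ because $p_-|y|^{1/2}z=v$. So the range projection $q$ of $z$ satisfies $0\ne q\le r$ and $qxq=0$. This contradicts maximality. ∎

*Proof of Theorem 1.* Take $(f_i)$ from Lemma 1. Since $\tau((S-a_i1)f_i)=0$, Lemma 2 gives a partition $(q_{ik})_k$ of $f_i$ with $q_{ik}Sq_{ik}=a_iq_{ik}$.

Since $\tau(e_i)=\tau(f_i)$, fact (a) gives a partition $(p_{ik})_k$ of $e_i$ in $\mathcal A$ with $\tau(p_{ik})=\tau(q_{ik})$. By (b), there is a unitary $U$ with $Uq_{ik}U^*=p_{ik}$ for all $i,k$. Then
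$$p_{ik}\,E(USU^*)=E(p_{ik}USU^*p_{ik})=E(Uq_{ik}Sq_{ik}U^*)=a_ip_{ik}=p_{ik}A .$$
The projections $p_{ik}$ sum to $1$, so $E(USU^*)=A$. ∎

## 3. Two further results by the same method

The proof of Theorem 1 is complete, and nothing in this section is needed for it.

Finiteness of the spectra was used only in Lemma 1. It can be removed by adding Lindenstrauss's extreme point argument [L]. The result contains [R, Corollary 5.9], which is the case of finitely many $a_i$.

**Theorem 2.** *Let $A=\sum_{i\in I}a_ie_i$, where $(e_i)_{i\in I}$ is a finite or countable partition of $1$ in $\mathcal A$ and $(a_i)$ is a bounded real family. Let $S\in\mathcal M$ be any self-adjoint operator with $A\prec S$. Then $E(USU^*)=A$ for some unitary $U\in\mathcal M$.*

*Proof.* It suffices to prove Lemma 1 in this setting, since the rest of Section 2 applies unchanged.

Let $\mathcal B$ be a masa containing $S$. The set
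$$H=\Big\{(f_i)\in\mathcal B^I:\ f_i\ge0,\ \sum_if_i\le1\Big\}$$
is convex, and it is compact in the product of the weak\* topologies. The map
$$\Phi:H\to(\mathbb R^2)^I,\qquad \Phi\big((f_i)_i\big)=\big(\tau(f_i),\tau(Sf_i)\big)_i,$$
is affine and continuous. Put $b=(\tau(e_i),a_i\tau(e_i))_i$.

A continuous linear functional $L$ on $(\mathbb R^2)^I$ has only finitely many nonzero coefficient pairs $(\alpha_i,\beta_i)$. Let $\varphi(t)=\max\{0,\max_i(\alpha_i+\beta_it)\}$. Split $\{\varphi>0\}$ into disjoint Borel sets $X_i$ such that $\varphi(t)=\alpha_i+\beta_it$ on $X_i$. Then (1) holds with $c=\Phi\big((1_{X_i}(S))_i\big)$. By Hahn–Banach separation, $b\in\Phi(H)$.

By the Krein–Milman theorem, $\Phi^{-1}(b)$ has an extreme point $(f_i)$. Since $\sum_i\tau(f_i)=1$, we have $\sum_if_i=1$. It remains to show that each $f_i$ is a projection.

Suppose $f_if_j\ne0$ for some $i\ne j$. Then $f_i,f_j\ge\varepsilon p$ for some $\varepsilon>0$ and some nonzero projection $p\in\mathcal B$. As $\mathcal Bp$ is infinite-dimensional, it contains a self-adjoint $d$ with $\|d\|=\varepsilon$ and $\tau(d)=\tau(Sd)=0$. Replacing $(f_i,f_j)$ by $(f_i\pm d,\,f_j\mp d)$ gives two distinct points of $\Phi^{-1}(b)$ whose midpoint is the chosen extreme point, a contradiction. Hence $f_if_j=0$ for $i\ne j$, and $f_i=f_i\sum_jf_j=f_i^2$. ∎

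The second theorem of [BR] follows.

**Corollary 3** (approximate Schur–Horn theorem [BR]). *For every self-adjoint $S\in\mathcal M$, the norm closure of $\{E(USU^*):U\in\mathcal M\text{ unitary}\}$ equals $\{A=A^*\in\mathcal A: A\prec S\}$.*

*Proof.* Let $A\in\mathcal A$ with $A\prec S$, and let $\varepsilon>0$. Cover the spectrum of $A$ by finitely many disjoint intervals of length at most $\varepsilon$. Let $e_i$ be the corresponding nonzero spectral projections, and put
$$B=\sum_i\frac{\tau(Ae_i)}{\tau(e_i)}\,e_i .$$
Then $\|A-B\|\le\varepsilon$, and $B\prec A$ by Jensen's inequality. Thus $B\prec S$, and Theorem 2 gives a unitary $U$ with $E(USU^*)=B$.

Conversely, let $T=USU^*$ and let $\varphi:\mathbb R\to\mathbb R$ be convex. For every affine $\ell\le\varphi$,
$$\ell(E(T))=E(\ell(T))\le E(\varphi(T)).$$
Evaluating at characters of $\mathcal A$ and taking the supremum over $\ell$ gives $\varphi(E(T))\le E(\varphi(T))$. Applying $\tau$ gives $E(T)\prec S$. This relation passes to norm limits by continuity of the functional calculus. ∎
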